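\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{Sharp bounds for regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(r,n)$ be the largest average degree of an $n$-vertex graph with no $r$-regular subgraph. Erd\H os and Sauer asked for its growth when $r$ is fixed, and R\"odl and Wysocka asked the same for general $r$. Chakraborti, Janzer, Methuku and Montgomery found its order of magnitude except in a range of $r$ just below $\log n$, for which they made a conjecture. We prove their conjecture, and so obtain $d(r,n)=\Theta\big(r^2\log(1+\frac2r\log\frac nr)\big)$ for all $3\le r\le n/2$.

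We also find the leading constant on both sides of the transition at $r\approx\log n$. With natural logarithms, $d(r,n)=(1+o(1))r^2\log(\frac{\log n}{r})$ for $1\ll r\ll\log n$, and $d(r,n)=(2+o(1))r\log(n/r)$ for $\log n\ll r\ll n$. For fixed $r$, we determine the constant in the Erd\H os--Sauer problem up to a factor of $1+O(1/r)$. One of our main tools is that a bipartite graph with parts of size $m$ and at least $r^m$ perfect matchings has an $r$-regular subgraph.
\end{abstract}

\section{Introduction}

How dense can a graph be if it has no regular subgraph of a prescribed degree? Write $d(r,n)$ for the largest average degree of an $n$-vertex graph with no $r$-regular subgraph. The problem of estimating $d(r,n)$ for fixed $r\ge3$ was raised by Erd\H os and Sauer \cite{Erd} in 1975. Using the algebraic method of Alon, Friedland and Kalai \cite{AFK}, Pyber \cite{Pyb} showed that $d(r,n)=O(r^2\log n)$. Pyber, R\"odl and Szemer\'edi \cite{PRS} then constructed graphs showing that $d(r,n)=\Omega(\log\log n)$, and Janzer and Sudakov \cite{JS} proved the matching bound $d(r,n)=O_r(\log\log n)$.

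In 1997, R\"odl and Wysocka \cite{RW} asked how $d(r,n)$ behaves when $r$ may grow with $n$. To our knowledge, the best bounds so far are the following. All logarithms are natural unless a base is shown.

\begin{theorem}[Chakraborti--Janzer--Methuku--Montgomery \cite{CJMM}]\label{thm:CJMM}
There are constants $c,C>0$ such that
\begin{itemize}
\item[(a)] $d(r,n)\le C\min\{r^2\log\log n,\ r\log(n/r)\}$ for $3\le r\le n/2$,
\item[(b)] $d(r,n)\ge cr^2\log(\frac{\log_2 n}{r})$ for $3\le r\le\frac12\log_2n$, and
\item[(c)] $d(r,n)\ge cr\log(n/r)$ for $\frac12\log_2n\le r\le n/100$.
\end{itemize}
\end{theorem}

These bounds differ by an unbounded factor when $r=(\log n)^{1-o(1)}$ and $r=o(\log n)$. It was conjectured in \cite[Conjecture 6.1]{CJMM} that (b) is tight throughout its range. We prove this, which settles the problem of R\"odl and Wysocka up to an absolute constant. Let
\[
f(r,n)=r^2\log\Big(1+\frac2r\log\frac nr\Big).
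\]

\begin{theorem}\label{thm:order}
For all $3\le r\le n/2$ we have $d(r,n)=\Theta(f(r,n))$. Moreover, for $r\ge3$ and $\Delta\ge2r$, every graph with maximum degree at most $\Delta$ and no $r$-regular subgraph has average degree $O(f(r,\Delta))$.
\end{theorem}

Our main result is an asymptotic formula on each side of the transition.

\begin{theorem}\label{thm:asymp}
Suppose that $r\to\infty$ and $n/r\to\infty$.
\begin{itemize}
\item If $r/\log n\to0$, then $d(r,n)=(1+o(1))\,r^2\log(\frac{\log n}{r})$.
\item If $r/\log n\to\infty$, then $d(r,n)=(2+o(1))\,r\log(n/r)$.
\end{itemize}
In both cases, $d(r,n)=(1+o(1))f(r,n)$.
\end{theorem}

Theorem \ref{thm:asymp} follows from two upper bounds and two constructions, which also cover fixed $r$. For $r\ge3$, define $S_r$ and the positive numbers $u_r$ and $\ell_r$ by
\[
S_r(\gamma)=\sum_{i=0}^{r-1}(1-\ee^{-i\gamma}),\qquad S_r(2/u_r)=1,\qquad S_r(2/\ell_r)=\frac r{r-1}.
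\]
We check in Lemma \ref{lem:constants} that $(r-2)^2\le\ell_r<u_r\le r(r-1)$.

\begin{theorem}\label{thm:small}
For every $\eps>0$ there is $c>0$ such that $d(r,n)\le(1+\eps)u_r\log(\frac{\log n}r)$ whenever $3\le r\le c\log n$.
\end{theorem}

\begin{theorem}\label{thm:large}
There is a constant $C$ such that the following holds. Let $r\ge1$, $\Delta\ge2r$ and $L=\log(\Delta/r)$. Every graph with maximum degree at most $\Delta$ and no $r$-regular subgraph has average degree at most $2rL+CrL^{2/3}$.
\end{theorem}

\begin{prop}\label{prop:small}
For every $\eps>0$ there is $c>0$ such that $d(r,n)\ge(1-\eps)\ell_r\log(\frac{\log n}r)$ whenever $3\le r\le c\log n$.
\end{prop}

\begin{prop}\label{prop:large}
For every $\eps>0$ there is $K$ such that $d(r,n)\ge(2-\eps)r\log(n/r)$ whenever $n\ge Kr$ and $r\ge K\log(n/r)$.
\end{prop}

In the original setting of Erd\H os and Sauer, where $r\ge3$ is fixed, we therefore have
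\[
(r-2)^2\le\ell_r\le\liminf_{n\to\infty}\frac{d(r,n)}{\log\log n}\le\limsup_{n\to\infty}\frac{d(r,n)}{\log\log n}\le u_r\le r(r-1).
\]
For cubic subgraphs, $\ell_3=2/\log(1+\sqrt3)\approx1.99$ and $u_3=2/\log(\frac{1+\sqrt5}2)\approx4.16$. We do not determine the exact constant when $r$ is fixed, when $r=\Theta(\log n)$ or when $r=\Theta(n)$; see Section \ref{sec:conc}.

\subsection{Counting perfect matchings}

The proofs in \cite{Pyb,JS,CJMM} make essential use of the theorem of Alon, Friedland and Kalai to pass from a nearly regular graph to a regular one. This costs a constant factor in the degree, which we cannot afford. We replace it with the following criterion.

\begin{theorem}\label{thm:perm}
Let $r$ and $m$ be positive integers. A bipartite graph with parts of size $m$ and at least $r^m$ perfect matchings contains an $r$-regular subgraph.
\end{theorem}

\begin{corollary}\label{cor:almost}
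An $n$-vertex graph with maximum degree at most $\Delta$ and no $r$-regular subgraph has at most $5n\sqrt{r\Delta}$ edges.
\end{corollary}

In particular, a graph with average degree $d$ and maximum degree at most $\lambda d$ has an $r$-regular subgraph for every $r<d/(100\lambda)$. With a smaller constant in place of $1/(100\lambda)$, this is \cite[Theorem 1.13]{CJMM}, which was proved by an iterated random process and has since been applied by Sivashankar \cite{Siv}. Section \ref{sec:perm} thus gives a short proof of that theorem.

\subsection{Preliminaries and notation}

\textbf{Notation.} We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d(v)$ for the degree of a vertex $v$. Regular subgraphs are non-empty, and $\log^+x=\max\{\log x,0\}$. Implied constants are absolute unless a subscript indicates otherwise. Let $h(r,\Delta)$ be the supremum of $e(G)/|G|$ over all graphs $G$ with maximum degree at most $\Delta$ and no $r$-regular subgraph. Thus $d(r,n)\le2h(r,n)$.

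\medskip\noindent\textbf{Tools.} We use two known results. The first is Chernoff's bound.

\begin{lemma}\label{lem:chernoff}
If $0<\delta<1$ and $X$ is a sum of independent indicator variables with $\mathbb EX\le(1-\delta)\mu$, then $\mathbb P(X\ge\mu)\le\ee^{-\delta^2\mu/2}$.
\end{lemma}

The second is Rao's form \cite{Rao} of the sunflower lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{lemma}\label{lem:sunflower}
There is a constant $\alpha\ge1$ such that, for $r\ge3$, every family of more than $(\alpha r\log(rt))^t$ sets of size $t$ contains $r$ distinct sets whose pairwise intersections are all equal.
\end{lemma}

We also need some estimates for $\ell_r$ and $u_r$. Both are well defined, as $S_r$ increases from $0$ to $r-1$ on $[0,\infty)$.

\begin{lemma}\label{lem:constants}
For $r\ge3$ we have $(r-2)^2\le\ell_r<u_r\le r(r-1)$, and so $2/u_r$ and $2/\ell_r$ lie in $[2/r^2,18/r^2]$. Moreover, with $c_0=\ee^{-9}/6$ and $0<\eps\le1/2$,
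\[
S_r\big(2(1-\eps)/u_r\big)\le1-c_0\eps\qquad\text{and}\qquad S_r\big(2(1+\eps)/\ell_r\big)\ge\frac r{r-1}+c_0\eps.
\]
\end{lemma}

\begin{proof}
The inequalities $\frac v{1+v}\le1-\ee^{-v}\le v$ and the Cauchy--Schwarz inequality give
\[
\frac{\binom r2\gamma}{1+(2r-1)\gamma/3}\le S_r(\gamma)\le\binom r2\gamma.
\]
Hence $u_r\le r(r-1)$ and $\ell_r\ge(r-1)^2-\frac23(2r-1)$. The latter is at least $(r-2)^2$ for $r\ge4$, and $\ell_3=2/\log(1+\sqrt3)>1$. Since $S_r$ is increasing, $\ell_r<u_r$. Finally, for $1/r^2\le\gamma\le27/r^2$ we have $\gamma S_r'(\gamma)\ge\binom r2\gamma\ee^{-r\gamma}\ge2c_0$. Integrating this gives the last two inequalities.
\end{proof}

\noindent\textbf{Organization of the paper.} Section \ref{sec:perm} contains the proofs of Theorem \ref{thm:perm} and Corollary \ref{cor:almost}. These lead to Theorem \ref{thm:large} in Section \ref{sec:large}. Theorems \ref{thm:order} and \ref{thm:small} are the subject of Section \ref{sec:small}, and the constructions are in Section \ref{sec:lower}. We end with open problems in Section \ref{sec:conc}.

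\section{Regular subgraphs in graphs with many matchings}\label{sec:perm}

We pass to a minimal vertex set with many perfect matchings. On this set, no edge is likely to appear in a random perfect matching. This is similar to the passage to a spread subfamily in work on sunflowers, such as \cite{ALWZ}. In a bipartite graph, we can then round the edge probabilities without any loss.

\begin{proof}[Proof of Theorem \ref{thm:perm}]
Call the graph $G$. For $U\subset V(G)$, let $p(U)$ be the number of perfect matchings of $G[U]$, with $p(\emptyset)=1$. Let $U$ be a minimal non-empty set with $p(U)\ge r^{|U|/2}$. For every edge $ab$ of $G[U]$ we have $p(U\setminus\{a,b\})\le r^{|U|/2-1}$, either by minimality or because $U=\{a,b\}$. Therefore
\[
x_{ab}=r\cdot\frac{p(U\setminus\{a,b\})}{p(U)}\in[0,1].
\]
A perfect matching has exactly one edge at each vertex, so the numbers $x_{ab}$ sum to $r$ at every vertex of $U$. The incidence matrix of a bipartite graph is totally unimodular, so the same equations have a solution with every $x_{ab}\in\{0,1\}$. This solution is an $r$-regular spanning subgraph of $G[U]$.
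\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
We may assume that the graph has an edge. Take a bipartite subgraph with parts $A$ and $B$ that contains at least half of the edges, say $E$ of them. Let $m=\lceil E/(4\Delta)\rceil$. Any matching with fewer than $m$ edges meets at most $2(m-1)\Delta\le E/2$ edges, so there are at least $(E/2)^m/m!$ matchings of size $m$. By Theorem \ref{thm:perm}, there are at most
\[
\binom{|A|}m\binom{|B|}mr^m\le\frac{(rn^2/4)^m}{(m!)^2}
\]
of them. As $m!\ge(m/\ee)^m$, we get $E/2\le\ee rn^2/(4m)\le\ee r\Delta n^2/E$. Hence $2E\le\sqrt{8\ee}\,n\sqrt{r\Delta}\le5n\sqrt{r\Delta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

Passing to a largest bipartite subgraph could lose a factor of two. The next lemma avoids this by showing that the edges at vertices of large degree already form an almost bipartite graph.

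\begin{lemma}\label{lem:split}
Let $h=h(r,\Delta)$ and $T>0$. Let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$ and no $r$-regular subgraph. Then $G$ has a bipartite subgraph $G'$ with parts $A$ and $B$, possibly empty, such that $d_{G'}(a)\le2h$ for all $a\in A$, $d_{G'}(b)\ge T$ for all $b\in B$, and
\[
e(G)\le e(G')+\Big(\frac{2h^2}T+h(r,T+2h)\Big)n.
\]
\end{lemma}

\begin{proof}
Every subgraph of $G$ has a vertex of degree at most $2h$, so we can orient $G$ with all out-degrees at most $2h$. Let $X$ be the set of vertices of in-degree at least $T$, so $|X|\le hn/T$. Delete all edges whose tail is in $X$; there are at most $2h^2n/T$ of them. Let $A=V(G)\setminus X$, let $B\subset X$ be the set of vertices whose in-degree is still at least $T$, and let $G'$ consist of the remaining edges with head in $B$. The other remaining edges form a graph with maximum degree at most $T+2h$.
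\end{proof}

We now bound $e(G')$. The idea is that Theorem \ref{thm:perm} forces the degrees in $B$ to be dominated, in a multiplicative sense, by roughly the sequence $r|A|,\ r|A|/2,\ r|A|/3,\dots$.

\begin{lemma}\label{lem:harmonic}
Let $0<\theta\le1/4$ and $0<T\le\Delta$. Let $G$ be a bipartite graph with parts $A$ and $B$ such that $d(a)\le\theta T$ for all $a\in A$ and $T\le d(b)\le\Delta$ for all $b\in B$. If $G$ has no $r$-regular subgraph, then
\[
e(G)\le\frac{r|A|}{1-2\theta}\big(\log(\Delta/T)+3\big).
\]
\end{lemma}

\begin{proof}
For $Y\subset B$, let $Z(Y)$ be the number of matchings whose vertex set meets $B$ exactly in $Y$, with $Z(\emptyset)=1$. We first use a counting argument in the style of Rosenfeld \cite{Ros} and of Wanless and Wood \cite{WW}.

\medskip\noindent\emph{Claim.} If $b\in Y$, then $Z(Y)\ge(1-2\theta)d(b)Z(Y\setminus\{b\})$.

\medskip\noindent\emph{Proof of Claim.} We use induction on $|Y|$. Let $Y'=Y\setminus\{b\}$, and consider the $d(b)Z(Y')$ pairs $(M,a)$ in which $M$ is counted by $Z(Y')$ and $a\in N(b)$. Adding $ab$ to $M$ gives a matching unless $M$ has an edge $ab'$ with $b'\in Y'$. There are at most $d(b)\theta T$ choices for $(a,b')$. For each of them, the number of such $M$ is at most
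\[
Z(Y'\setminus\{b'\})\le\frac{Z(Y')}{(1-2\theta)T}\le\frac{2Z(Y')}T,
\]
by induction. So at most $2\theta d(b)Z(Y')$ pairs fail, and the others give distinct matchings. \hfill$\boxdot$

\medskip
Let $Q=r|A|/(1-2\theta)$. If $|Y|=m$, then Theorem \ref{thm:perm} gives $Z(Y)\le\binom{|A|}mr^m$. Together with the claim, this shows that $\prod_{b\in Y}d(b)\le Q^m/m!$. For any $x>0$, taking $Y=\{b:d(b)>x\}$ gives
\begin{equation}\label{eq:logsum}
\sum_{b\in B}\log^+\frac{d(b)}x\le\log\frac{(Q/x)^m}{m!}\le\frac Qx.
\end{equation}
Let $x_0=T/\ee$. For each $b\in B$ we have $\log(d(b)/x_0)\ge1$, and so
\[
\int_{x_0}^\Delta\log^+\frac{d(b)}x\,dx=d(b)-x_0-x_0\log\frac{d(b)}{x_0}\ge d(b)-2x_0\log\frac{d(b)}{x_0}.
\]
Sum this over $b$ and apply \eqref{eq:logsum}, both under the integral and at $x=x_0$. We obtain $e(G)\le Q\log(\Delta/x_0)+2Q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
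Let $h=h(r,\Delta)$. Since $L\ge\log2$, we may assume that $h\ge r$. For $K\ge8$, apply Lemma \ref{lem:split} with $T=Kh\ge r$. Either $G'$ has no edges, or Lemma \ref{lem:harmonic} applies to it with $\theta=2/K$. Bounding $h(r,T+2h)$ by Corollary \ref{cor:almost} and taking the supremum over $G$, we get
\[
h\le\frac{r(L+3)}{1-4/K}+\frac{2h}K+5\sqrt{(K+2)rh}.
\]
The choice $K=8$ shows that $h=O(rL)$. Substituting this into the right-hand side with $K=8+L^{1/3}$ gives $h\le rL+O(rL^{2/3})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:order} and \ref{thm:small}}\label{sec:small}

Let $G$ be a bipartite graph with parts $A$ and $B$. A \emph{$k$-selection} in $G$ is a $k$-uniform multi-hypergraph on $B$ whose edges are sets $X_a\subset N(a)$, indexed by distinct vertices $a\in A$. We will find a $k$-selection with many perfect matchings on one vertex set. The plan of counting matchings, grouping them by vertex set and then finding a sunflower comes from \cite[Section 3]{CJMM}, which follows Kim \cite{Kim} and Janzer, Sudakov and Tomon \cite{JST}.

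We add two ideas. As pointed out in \cite[Section 6]{CJMM}, the matchings of a fixed $k$-uniform hypergraph may cover only about a $1/k$ proportion of its vertices, and this is what obstructs the conjecture there. We therefore postpone the choice of the hypergraph, and let each $a\in A$ pick $k$ vertices from a slightly larger set of neighbours. Secondly, we do not split $B$ into degree classes. Instead, we use neighbours of $a$ that are consecutive in order of degree and count vertex sets with weights. This is what gives the constant $u_k$.

\begin{lemma}\label{lem:key}
For every $0<\eps\le1/2$ there is $C=C(\eps)\ge2$ such that the following holds. Let $k\ge3$ be an integer, let $D,\rho\ge1$, and let $z_1\ge z_0\ge C(k+\log D+\log\rho)$. Let $G$ be a bipartite graph with parts $A$ and $B\neq\emptyset$ such that $d(a)\le D$ for all $a\in A$ and $z_0\le\log d(b)\le z_1$ for all $b\in B$. Suppose that
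\[
e(G)\ge\Big(\frac{u_k}{2(1-\eps)}\log\frac{z_1}{z_0}+4k\Big)|A|.
\]
Then there are a $k$-selection $\cH$ and a non-empty set $U\subset B$ such that $\cH[U]$ has more than $\rho^{|U|/k}$ perfect matchings.
\end{lemma}

\begin{proof}
Let $\gamma=2(1-\eps)/u_k$, $\eta=c_0\eps/40$ and $s=\lfloor(1+\eta)k\rfloor$. By Lemma \ref{lem:constants},
\begin{equation}\label{eq:S}
S_s(\gamma)\le S_k(\gamma)+(s-k)s\gamma\le1-c_0\eps+36\eta\le1-2\eta.
\end{equation}
Write $z(b)=\log d(b)$ for $b\in B$, and let $\Lambda=\log(z_1/z_0)$. For each $a\in A$, list its neighbours as $b_1,b_2,\dots$ so that $z(b_1)\ge z(b_2)\ge\dots$. A \emph{window} with \emph{centre} $a$ is a set $\{b_i,\dots,b_{i+s-1}\}$ of $s$ consecutive vertices in this list. Windows with different centres count as different. The \emph{top} of this window is $b_i$, and its \emph{cost} is
\[
\sum_{j=0}^{s-1}\Big(1-\frac{z(b_{i+j})}{z(b_i)}\Big)\ge0.
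\]
A window is \emph{good} if its cost is at most $1-\eta$.

\medskip\noindent\emph{Claim 1.} There are at least $\eta e(G)/2$ good windows.

\medskip\noindent\emph{Proof of Claim 1.} The number $W$ of windows is at least $e(G)-s|A|$, so $W\ge e(G)/2$ and $W\ge\Lambda|A|/\gamma$. Fix $0\le j<s$. For a given centre, the sum of $\log(z(b_i)/z(b_{i+j}))$ over its windows is at most $j\Lambda$, because it uses each term $\log(z(b_p)/z(b_{p+1}))$ at most $j$ times. So the average of this quantity over all windows is at most $j\gamma$. The function $1-\ee^{-v}$ is increasing and concave, so the average cost is at most $S_s(\gamma)$. By \eqref{eq:S} and Markov's inequality, at least $\eta W$ windows are good. \hfill$\boxdot$

\medskip
We next choose a scale. For an integer $y$, let $\cK_y$ be the set of good windows whose top $b$ has $\lceil z(b)\rceil=y$. Let $B_y=\{b\in B:z(b)\le y\}$, and give each $b\in B_y$ the weight $w_y(b)=\ee^{-(1+\eta)(y-z(b))}\le1$. Then
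\[
\sum_y\ee^y\sum_{b\in B_y}w_y(b)=\sum_{b\in B}d(b)\sum_{y\ge z(b)}\ee^{-\eta(y-z(b))}\le\frac{2e(G)}\eta.
\]
By Claim 1, we can fix $y$ so that $\cK=\cK_y$ is non-empty and, writing $w=w_y$,
\begin{equation}\label{eq:scale}
|\cK|\ge\frac{\eta^2}4\,\ee^y\sum_{b\in B_y}w(b).
\end{equation}
Note that $y\ge z_0$, so $D\le\ee^y$. The top of a window in $\cK$ has weight at least $1/3$, so $|\cK|\ge\eta^2\ee^y/12$. Let $t=\lceil\eta|\cK|/(4s\ee^y)\rceil$. Then
\begin{equation}\label{eq:t}
\frac{|\cK|}t\ge\frac{\eta^2\ee^y}{12}\qquad\text{and}\qquad\sum_{b\in B_y}w(b)\le\frac{32kt}{\eta^3}.
\end{equation}
Indeed, the first inequality has just been shown if $t=1$, and otherwise $t\le\eta|\cK|/(2s\ee^y)$. The second follows from \eqref{eq:scale}.

A \emph{star} is a pair $(a,X)$, where $X$ is a $k$-subset of a window in $\cK$ with centre $a$. The sum of $y-z(b)$ over a window in $\cK$ is at most $s+(1-\eta)y$. Hence every star $(a,X)$ satisfies
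\begin{equation}\label{eq:weight}
\prod_{b\in X}w(b)\ge\ee^{-2k-(1-\eta^2)y}.
\end{equation}
A \emph{packing} is a set of stars with distinct centres $a$ and pairwise disjoint sets $X$.

\medskip\noindent\emph{Claim 2.} There are at least $(\eta^2\ee^y/(24D))^t$ packings of size $t$.

\medskip\noindent\emph{Proof of Claim 2.} Consider a packing of size $p<t$. It uses $p$ centres and $pk$ vertices of $B_y$. At most $pD\le p\ee^y$ windows have a used centre. Each used vertex of $B_y$ lies in at most $s\ee^y$ windows, and a window with fewer than $k$ unused vertices has at least $s-k+1>\eta k$ used ones. So there are at most $ps\ee^y/\eta$ windows of this second kind. In total we have excluded at most $2ps\ee^y/\eta\le|\cK|/2$ windows.

Every other window in $\cK$ contains a star that extends the packing. Each centre has at most $D$ windows, so there are at least $|\cK|/(2D)$ extensions. The number of packings of size $t$ is therefore at least $(|\cK|/(2D))^t/t!\ge(|\cK|/(2Dt))^t$, and the claim follows from \eqref{eq:t}. \hfill$\boxdot$

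\medskip
Each $a\in A$ is the centre of at most $2^sD\le4^kD$ stars. For every $a$ that is the centre of some star, choose one of its stars $(a,X_a)$ uniformly and independently at random. A given packing of size $t$ is chosen with probability at least $(4^kD)^{-t}$. So some outcome gives a $k$-selection $\cH$ with at least
\[
\Big(\frac{\eta^2\ee^y}{24\cdot4^kD^2}\Big)^t
\]
matchings of size $t$. By \eqref{eq:t},
\[
\sum_{U\subset B_y,\ |U|=kt}\ \prod_{b\in U}w(b)\le\frac1{(kt)!}\Big(\sum_{b\in B_y}w(b)\Big)^{kt}\le\Big(\frac{32\ee}{\eta^3}\Big)^{kt}.
\]
By \eqref{eq:weight}, these matchings therefore have at most $(32\ee^3/\eta^3)^{kt}\ee^{(1-\eta^2)yt}$ different vertex sets. Hence some $U$ is the vertex set of at least
\[
\Big(\frac{\eta^2\ee^{\eta^2y}}{24D^2(128\ee^3/\eta^3)^k}\Big)^t
\]
of them. Since $y\ge C(k+\log D+\log\rho)$, this is more than $\rho^t$ if $C$ is large enough in terms of $\eps$.
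\end{proof}

For Theorem \ref{thm:order} we can afford a constant factor, so it is enough to find matchings that are mostly disjoint. This avoids the sunflower lemma, whose factor $\log(rt)$ would bring in the number of vertices.

\begin{proof}[Proof of Theorem \ref{thm:order}]
The lower bound follows from Theorem \ref{thm:CJMM}(b) and (c) if $r\le n/100$. If $r>n/100$, it follows by considering $K_{r-1,n-r+1}$.

For the upper bounds, let $h=h(r,\Delta)$ and $L=\log(\Delta/r)$. We must show that $h=O(f(r,\Delta))$. If $L\le r$, then $f(r,\Delta)\ge rL$ and Theorem \ref{thm:large} suffices. So assume that $L>r$, which gives $f(r,\Delta)\ge r^2$ and $\log\Delta\le2L$. We may also assume that $h\ge r$. Let
\[
k=500r,\qquad\rho=2k,\qquad D=2h,\qquad z_0=C(k+\log D+\log\rho),\qquad T=\ee^{z_0}\ge4h^2,
\]
where $C=C(1/2)$ is given by Lemma \ref{lem:key}. Let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$ and no $r$-regular subgraph, and let $G'$ be given by Lemma \ref{lem:split}. We claim that
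\begin{equation}\label{eq:Gprime}
e(G')\le\Big(u_k\log^+\frac{\log\Delta}{z_0}+4k\Big)n.
\end{equation}

If not, Lemma \ref{lem:key} applies to $G'$ with $z_1=\log\Delta$ and gives a $k$-selection $\cH$. Let $U$ be a minimal non-empty set such that $\cH[U]$ has at least $\rho^{|U|/k}$ perfect matchings. As in the proof of Theorem \ref{thm:perm}, each edge of $\cH[U]$ lies in a uniformly random perfect matching with probability at most $1/\rho$. Take $k$ independent such matchings, each with $|U|/k$ edges. Given one of them, each of its edges lies in an earlier one with probability at most $k/\rho=1/2$. So, for some outcome, their union has between $|U|/2$ and $|U|$ edges. The incidence graph of this union is a subgraph of $G'$ with maximum degree at most $k$, at most $2|U|$ vertices and at least $k|U|/2$ edges. Corollary \ref{cor:almost} then gives $k/4\le5\sqrt{rk}$, that is, $k\le400r$. This contradiction proves \eqref{eq:Gprime}.

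As $u_k\le k^2$ and $z_0\ge r$, we get $e(G')=O(f(r,\Delta)n)$. We also have $2h^2/T\le1$ and, by Theorem \ref{thm:large},
\[
h(r,T+2h)\le h(r,2T)=O(rz_0)=O(r^2+r\log h).
\]
Lemma \ref{lem:split} now shows that $h=O(f(r,\Delta)+r\sqrt h)$, and hence $h=O(f(r,\Delta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $0<\eps\le1/2$, and suppose that $x=(\log n)/r$ is large in terms of $\eps$. Let $h=h(r,n)$, which is $O(r\log n)$ by Theorem \ref{thm:large}. Let $k=r$, $D=2h$ and $\rho=\alpha r\log(rn)$, with $\alpha$ as in Lemma \ref{lem:sunflower}. Let
\[
z_0=C(r+\log D+\log\rho)=O_\eps(r+\log\log n)\qquad\text{and}\qquad T=\ee^{z_0}\ge4h^2,
\]
where $C=C(\eps)$ is given by Lemma \ref{lem:key}. Let $G$ be an $n$-vertex graph with no $r$-regular subgraph, and let $G'$ be given by Lemma \ref{lem:split} with $\Delta=n$. We claim that
\begin{equation}\label{eq:Gprime2}
e(G')\le\Big(\frac{u_r}{2(1-\eps)}\log x+4r\Big)n.
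\end{equation}

If not, then since $z_0\ge r$, Lemma \ref{lem:key} applies with $z_1=\log n$. It gives an $r$-selection with more than $\rho^t$ perfect matchings on some set $U$ of size $rt$, where $1\le t\le n$. Identify each of these matchings with the $t$-subset of $A$ that indexes its edges. By Lemma \ref{lem:sunflower}, there are $r$ of them, say $F_1,\dots,F_r$, whose pairwise intersections all equal some set $F$. The sets $F_i\setminus F$ are non-empty and pairwise disjoint, and each indexes a partition of the same set $U\setminus\bigcup_{a\in F}X_a$. So the edges $ab$ with $a\in\bigcup_i(F_i\setminus F)$ and $b\in X_a$ form an $r$-regular subgraph of $G$. This contradiction proves \eqref{eq:Gprime2}.

Since $\log\log n=\log r+\log x$, we have $z_0=O_\eps(r\log x)$. Theorem \ref{thm:order} therefore gives
\[
h(r,T+2h)\le h(r,2T)=O\big(r^2\log(1+2z_0/r)\big)=O_\eps(r^2\log\log x).
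\]
By Lemma \ref{lem:split} and \eqref{eq:Gprime2}, the average degree of $G$ is at most $\frac{u_r}{1-\eps}\log x+O_\eps(r^2\log\log x)$. As $u_r\ge r^2/9$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Graphs without regular subgraphs}\label{sec:lower}

Both of our constructions are versions of the unbalanced random bipartite graph of Pyber, R\"odl and Szemer\'edi \cite{PRS}. Other versions appear in \cite{Buc} and \cite[Section 5]{CJMM}. To get sharp constants, we spread the degrees in the smaller part as evenly as possible on the appropriate scale.

\begin{proof}[Proof of Proposition \ref{prop:small}]
Fix $0<\eps\le1/2$ and let $x=(\log n)/r$. In this proof, asymptotic notation refers to $x\to\infty$ and is uniform in all other parameters. Let $\gamma=2(1+\eps)/\ell_r$, so that $2/r^2\le\gamma\le27/r^2$. Let $z_j=\ee^{j\gamma}r\log x$, and let $J$ be the number of integers $j\ge0$ with $z_j\le\log n$. Then $J=(1+o(1))\gamma^{-1}\log x$ and $\log J=o(z_0)$.

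Take disjoint sets $B_0,\dots,B_{J-1}$ with $|B_j|=\lceil n\ee^{-z_j}\rceil\le2n\ee^{-z_j}$. Their union $B$ has size at most $2Jn\ee^{-z_0}=o(n)$. Let $A$ be a further set of $n-|B|$ vertices. Join each vertex of $A$ to one uniformly random vertex of each $B_j$, independently. The resulting graph has average degree
\[
(2-o(1))J=(1+o(1))\frac{\ell_r}{1+\eps}\log x,
\]
so it suffices to show that it has an $r$-regular subgraph with probability $o(1)$.

Suppose that an $r$-regular subgraph has $m$ vertices in $A$ and $m_j$ vertices in $B_j$. Then exactly $rm_j$ of its vertices in $A$ use their edge to $B_j$, so
\[
\sum_jm_j=m\ge1,\qquad m_j\le|B_j|,\qquad rm_j\le m.
\]
Fix integers $m$ and $m_j$ with these properties, and let $P$ be the probability that such a subgraph exists. In sums and products we omit indices with $m_j=0$. We have
\[
P\le\binom nm\prod_j\binom{|B_j|}{m_j}\binom m{rm_j}\Big(\frac{m_j}{|B_j|}\Big)^{rm_j}.
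\]
Let $g_j=rm_j/m\le1$, so that $\sum_jg_j=r$. Let $v_j=\log(|B_j|/m_j)\ge0$ and $y=\log(rn/m)$. Using $\binom ab\le(\ee a/b)^b$, we get
\begin{equation}\label{eq:first}
\frac{\log P}m\le y+r+2+\sum_jg_j\log\frac1{g_j}-\frac{r-1}r\sum_jg_jv_j.
\end{equation}
Since $m\le|B|$, we have $y\ge z_0-\log(2J)\ge z_0/2$. Hence $r+\log J=o(y)$ and $1/(\gamma y)=o(r)$. Let $\tau=\sqrt{y/r}$, so that $\tau\to\infty$ and $r\tau=o(y)$. Call $j$ \emph{high} if $z_j>y+\tau$, and \emph{low} otherwise.

For every $j$ we have $g_j\le r|B_j|/m\le2\ee^{y-z_j}$. For high $j$, consecutive values of $z_j$ differ by at least $\gamma y$. Therefore
\[
\sum_{j\text{ high}}\sqrt{g_j}\le\sqrt2\,\ee^{-\tau/2}\Big(1+\frac2{\gamma y}\Big)=o(r).
\]
Both $g$ and $g\log(1/g)$ are at most $\sqrt g$ on $(0,1]$, so the high indices contribute $o(r)$ to each of $\sum_jg_j$ and $\sum_jg_j\log(1/g_j)$.

In \eqref{eq:first}, use $v_j\ge0$ for high $j$ and $v_j\ge y-z_j+\log(1/g_j)$ for low $j$. The numbers $g_j/r$ form a probability distribution on at most $J$ points, so $\frac1r\sum_jg_j\log(1/g_j)\le\log J=o(y)$. We obtain
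\begin{equation}\label{eq:second}
\frac{\log P}m\le y+o(y)-\frac{r-1}r\sum_{j\text{ low}}g_j(y-z_j).
\end{equation}
Let $j^*$ be the largest low index, and let $\phi_i=1-\ee^{-i\gamma}$. For $0\le i\le j^*$ we have $z_{j^*-i}\le(y+\tau)\ee^{-i\gamma}$, and so $y-z_{j^*-i}\ge y\phi_i-\tau$. Since $\phi_i$ is increasing and $0\le g_j\le1$,
\[
\sum_{i=0}^{j^*}g_{j^*-i}(\phi_i-\phi_r)\ge\sum_{i=0}^{r-1}(\phi_i-\phi_r).
\]
As $\phi_r\le r\gamma=O(1/r)$, this rearranges to
\[
\sum_{i=0}^{j^*}g_{j^*-i}\,\phi_i\ge S_r(\gamma)-\phi_r\sum_{j\text{ high}}g_j=S_r(\gamma)-o(1).
\]
Now \eqref{eq:second} and Lemma \ref{lem:constants} give, for large $x$,
\[
\frac{\log P}m\le y\Big(1-\frac{r-1}rS_r(\gamma)+o(1)\Big)\le-\frac{c_0\eps y}2\le-\frac{c_0\eps z_0}4.
\]
For each $m$ there are at most $J^m$ sequences $(m_j)$. So an $r$-regular subgraph exists with probability at most $\sum_{m\ge1}(J\ee^{-c_0\eps z_0/4})^m=o(1)$.
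\end{proof}

For large $r$, the degree sequence that appeared in the proof of Lemma \ref{lem:harmonic} can essentially be attained.

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $\delta>0$ be small in terms of $\eps$, let $K$ be large in terms of $\delta$, and let $L=\log(n/r)$. Let $B=\{b_i:r\le i\le\delta n\}$, and let $A$ be a further set of $n-|B|$ vertices. Join each $a\in A$ to each $b_i$ independently with probability $(1-2\delta)r/i$. The expected number of edges is at least $(1-3\delta)rn\log(\delta n/r)$, and the variance is at most the expectation. By Chebyshev's inequality, the average degree is at least $(2-\eps)rL$ with probability at least $3/4$.

Suppose that there is an $r$-regular subgraph. It has $m$ vertices in each part, for some $m\ge r$. Let $A'$ be its set of vertices in $A$. At least $m'=\lceil\delta m\rceil$ of its vertices in $B$ have index at least $(1-\delta)m$; let $B'$ be a set of $m'$ of these. Then $e(A',B')\ge rm'$.

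On the other hand, for fixed sets $A'$ and $B'$ of this kind,
\[
\mathbb E\,e(A',B')\le mm'\frac{(1-2\delta)r}{(1-\delta)m}\le(1-\delta)rm'.
\]
By Lemma \ref{lem:chernoff}, $\mathbb P(e(A',B')\ge rm')\le\ee^{-\delta^3rm/2}$. The number of choices for $(A',B')$ is at most $(\ee n/m)^{2m}\le\ee^{2m(L+1)}$. Since $r\ge KL$ and $L\ge1$, an $r$-regular subgraph exists with probability at most $\sum_{m\ge r}\ee^{m(2L+2-\delta^3r/2)}<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By Lemma \ref{lem:constants}, both $\ell_r$ and $u_r$ are $(1+o(1))r^2$ as $r\to\infty$. So the first case follows from Theorem \ref{thm:small} and Proposition \ref{prop:small}. The second follows from Theorem \ref{thm:large} with $\Delta=n$ and Proposition \ref{prop:large}. In each case, the stated expression is $(1+o(1))f(r,n)$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The order of magnitude of $d(r,n)$ is now known for all $3\le r\le n/2$. Its leading constant remains open in three regimes: $r=O(1)$, $r=\Theta(\log n)$ and $r=\Theta(n)$. In the first, the bounds $\ell_r$ and $u_r$ differ only because the condition $S_r(\gamma)=\frac r{r-1}$ in the first moment calculation is replaced by $S_r(\gamma)=1$ in the pigeonhole argument.

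\begin{question}
Is $d(r,n)=(\ell_r+o(1))\log\log n$ for every fixed $r\ge3$?
\end{question}

A positive answer would need more than the existence of many windows of small cost, as the following example shows. Let $A=B_1\times\dots\times B_{r-1}$ for large disjoint sets $B_i$. Join each $a\in A$ to its $r-1$ coordinates and to one further vertex $b$. Every neighbourhood $N(a)$ is then a window of size $r$ and cost exactly $1$. However, an $r$-regular subgraph would contain $b$, and hence exactly $r$ vertices of $A$, and these would all have the same coordinates. So there is no such subgraph.

The question also seems related to finding subgraphs of given degree that are as small as random graphs suggest. For subgraphs of given even minimum degree, this was recently achieved up to polylogarithmic factors by Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{HJJS}, who list the regular version as open.

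\medskip\noindent\textbf{The transition.} The function $f$ is a convenient interpolation between the two cases of Theorem \ref{thm:asymp}, and we do not claim that it gives the correct constant when $r=\Theta(\log n)$.

\begin{question}
For fixed $\beta>0$ and $r=\lfloor\beta\log n\rfloor$, does $d(r,n)/r^2$ converge as $n\to\infty$? If so, what is the limit?
\end{question}

\end{document}
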